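\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\GS}{\mathcal{GS}}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\dist}{\operatorname{dist}}

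\begin{document}

\title{Operators with the same hypercyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for Banach space operators satisfying the analytic form of the Godefroy--Shapiro Criterion, the set of hypercyclic vectors determines the growth of every orbit, up to an asymptotically linear change of time. We completely characterize the commuting pairs of such operators which have the same hypercyclic vectors. This gives a converse to the theorems of Ansari, of Le\'on and M\"uller, and of Conejero, M\"uller and Peris. When one operator is weakly mixing and has no hypercyclic subspace, no assumption on the other one is needed. In particular, every operator on $\ell^2$ with the same hypercyclic vectors as a Rolewicz operator is similar to a power of it. We also treat convolution operators on the space of entire functions.
\end{abstract}

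\maketitle

\section{Introduction}

An operator $T$ on a separable complex Fr\'echet space is \emph{hypercyclic} when some vector $x$ has a dense orbit $\orb(x,T):=\{T^nx,\,n\geq0\}$. We write $HC(T)$ for the set of these vectors. The three historical examples are the translations and the differentiation operator $D$ on the space $H(\C)$ of entire functions, and the Rolewicz operators $\lambda B$, where $|\lambda|>1$ and $B$ is the backward shift on $\ell^2$. The books \cite{BM,GP} contain all the background that we use.

Several basic results of the theory say that different operators have exactly the same hypercyclic vectors. Ansari \cite{An} proved that $HC(T^p)=HC(T)$ for every $p\geq1$. Le\'on and M\"uller \cite{LM} proved that $HC(\lambda T)=HC(T)$ for every $\lambda$ in the unit circle $\T$. Conejero, M\"uller and Peris \cite{CMP} proved that all the operators $T_t$, $t>0$, of a $C_0$-semigroup share their hypercyclic vectors. Shkarin \cite{Sh} and Matheron \cite{Ma} then derived these theorems from general statements about compact groups.

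Much work has been done to find where this rigidity stops. Bayart and Costakis \cite{BC} studied the sequences of rotations which preserve the density of orbits. Charpentier, Ernst and Menet \cite{CEM} found the sets of scalars which can replace $\T$ in the Le\'on--M\"uller Theorem; see \cite{LRY} for F-spaces. Charpentier and Ernst \cite{CE} showed that, among finite dimensional subsets of a Hilbert space, only those covered, apart from $0$, by finitely many annuli $[a,b]\T x$ have the property that a dense orbit of the set forces hypercyclicity. The necessity statements in \cite{CEM,CE} concern properties required of all operators at once, and they are proved by building one suitable operator. They do not tell which operators have the same hypercyclic vectors as a \emph{given} one. We thus ask for a converse to the three theorems above.

\begin{question}\label{Q1}
If two commuting operators have the same hypercyclic vectors, is it because of powers, compact groups of rotations and one-parameter semigroups?
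\end{question}

The model is the theorem of Cassels and Schmidt \cite{Ca,Sc}: two integer bases have the same normal numbers only if they have a common power. For dense orbits of commuting toral maps, see \cite{BET}.

Commutation is not automatic. Assume that $Te=e\neq0$, and let $f\neq0$ be a functional with $f(e)=0$. The operator
\begin{equation}\label{example}
Sx:=Tx+f(x-Tx)e
\end{equation}
is conjugate to $T$ by $x\mapsto x+f(x)e$, so that $HC(S)=HC(T)$. If $T$ is hypercyclic, then $I-T^*$ is injective and $S$ does not commute with $T$. This leads to two more questions.

\begin{question}\label{Q2}
Without any commutation, what can be recovered about $T$ from $HC(T)$?
\end{question}

\begin{question}\label{Q3}
What can be said of an arbitrary operator whose hypercyclic vectors are those of a Rolewicz operator?
\end{question}

The topology of $HC(T)$ is of no help, since a non-empty $HC(T)$ is always homeomorphic to the whole space \cite[Chapter 1]{BM}. Some restriction on $T$ is also to be expected, since $HC(T)$ may consist of all non-zero vectors \cite{Re}. From now on, unless otherwise stated, $X$ is a separable infinite dimensional complex Banach space. We work in the following class, which goes back to \cite{GS,DSW}.

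\begin{definition}
An \emph{eigenvector field} of $T\in\LL(X)$ is a holomorphic map $E:\Omega\to X$, defined on a connected open set which meets $\T$, such that $TE(\lambda)=\lambda E(\lambda)$ for all $\lambda\in\Omega$. We write $T\in\GS(X)$ if the values of the eigenvector fields of $T$ span a dense subspace of $X$.
\end{definition}

Such operators satisfy the Godefroy--Shapiro Criterion, hence are hypercyclic. The class contains the Rolewicz operators and, on the Hardy space $H^2$, the hypercyclic adjoint multipliers and the composition operators by hyperbolic automorphisms. Our main result answers Question \ref{Q2} in this class: a purely qualitative assumption on dense orbits forces uniform estimates on \emph{all} orbits. We denote the spectral radius by $r(T)$.

\begin{theoA}
Let $T,S\in\GS(X)$ satisfy $HC(T)=HC(S)$, and set $\alpha=\log r(S)/\log r(T)$. There exist $C>0$, an integer $\ell\geq0$ and a non-decreasing sequence $(k_m)_{m\geq0}$ of non-negative integers, with bounded gaps and $k_m/m\to\alpha$, such that for all $x\in X$ and $m\geq0$,
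\begin{equation}\label{main}
\|S^mx\|\leq C\big(\|x\|+\|T^{k_m}x\|\big)\quad\text{and}\quad\|T^{k_m+\ell}x\|\leq C\big(\|x\|+\|S^mx\|\big).
\end{equation}
\end{theoA}

In particular the same vectors have bounded orbits under $T$ and $S$, and the same vectors have orbits tending to infinity. Example \eqref{example} shows that the term $\|x\|$ is needed. To answer Question \ref{Q1} we introduce the following notion. Sets of operators always carry the strong operator topology.

\begin{definition}
Two commuting operators $T$ and $S$ are \emph{commensurable} if there is a compact set $\KK$ of operators with dense range, commuting with $T$ and $S$, such that for every $m\geq0$ the set $\KK S^m$ contains a power of $T$ and the set $\KK T^m$ contains a power of $S$.
\end{definition}

For hypercyclic operators, the three classical theorems correspond to $\KK=\{I,T,\ldots,T^{p-1}\}$, to $\KK=\T I$, and to $\KK=\{T_t,\,0\leq t\leq c\}$.

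\begin{theoB}
Let $T,S\in\GS(X)$ be commuting operators.
\begin{enumerate}
\item $HC(T)=HC(S)$ if and only if $T$ and $S$ are commensurable.
\item Assume that $T$ is invertible. Then $HC(T)=HC(S)$ if and only if there exist a strongly continuous group $(R_t)_{t\in G}$, with $G=\Z$ or $\R$, a compact abelian group $\mathcal U$ of operators commuting with it, and positive $s,t\in G$, such that $T\in\mathcal UR_s$ and $S\in\mathcal UR_t$.
\end{enumerate}
\end{theoB}

The next result answers Question \ref{Q3}. Its assumption on the essential spectrum $\sigma_e(T)$ holds for every weakly mixing operator without a hypercyclic subspace, by \cite{GLM}. Nothing is assumed about $S$.

\begin{theoC}
Let $T\in\LL(X)$ be hypercyclic with $\sigma_e(T)\cap\overline\D=\emptyset$, and let $S\in\LL(X)$ be any operator such that $HC(S)=HC(T)$.
\begin{enumerate}
\item $T$ and $S$ are surjective Fredholm operators in $\GS(X)$. In Theorem A, $\alpha=\dim\ker S/\dim\ker T$ and $k_m-\alpha m$ is bounded.
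\item If $T=\lambda B$ on $\ell^2$, then $S$ is similar to $T^\nu$, where $\nu=\dim\ker S$.
\end{enumerate}
\end{theoC}

By \eqref{example}, similarity cannot be improved to equality, even up to a rotation. Finally, for two classical commutative families, one inclusion is enough.

\begin{theoD}
Let $(T,S)$ be a pair $(\varphi(D),\psi(D))$ of convolution operators on $H(\C)$, or a pair $(M_\varphi^*,M_\psi^*)$ of adjoint multipliers on $H^2$. If $T$ is hypercyclic, then
\[
HC(T)\subset HC(S)\iff HC(T)=HC(S)\iff|\psi|=|\varphi|^\alpha\text{ for some }\alpha>0.
\]
\end{theoD}

The proof of Theorem A turns the equality $HC(T)=HC(S)$ into coverings of convex bodies by planks, to which we apply Ball's theorem \cite{Ba}. The use of plank theorems to control orbits is not new, see \cite{MV} and \cite[Chapter 10]{BM}. Neither is the construction of orbits from Fourier coefficients of eigenvector fields \cite{BG}. Here the plank estimate is averaged over scales, and then improved by passing back and forth between $T$ and $S$.

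Section \ref{S2} contains the easy direction of Theorem B and some preliminaries. Theorem A is proved in Section \ref{S3}, and Theorems B, C and D in Section \ref{S4}. Section \ref{S5} lists what we have not been able to settle.

\section{A sufficient condition and some preliminaries}\label{S2}

The difficulty in the three classical theorems is to show that the second operator is hypercyclic at all. When this is known, a short argument suffices.

\begin{proposition}\label{suff}
Commensurable hypercyclic operators $T,S\in\LL(X)$ have the same hypercyclic vectors.
\end{proposition}

\begin{proof}
Let $x\in HC(S)$ and $y\in HC(T)$. Choose $(m_i)$ with $S^{m_i}x\to y$, and $K_i\in\KK$ with $K_iS^{m_i}=T^{n_i}$. The set $\KK$ is bounded and metrizable, so we may assume that $K_i\to K\in\KK$. Then $T^{n_i}x\to Ky$. Since $K$ has dense range and commutes with $T$, we have $Ky\in HC(T)$. Hence $x\in HC(T)$, and we conclude by symmetry.
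\end{proof}

We say that $x$ is \emph{$T$-stable} if $T^nx\to0$. Adding a $T$-stable vector does not affect membership in $HC(T)$. A \emph{full orbit} of $T$ is a sequence $(y_j)_{j\in\Z}$ with $Ty_j=y_{j+1}$. It is \emph{homoclinic} if $\sum_j\|y_j\|<\infty$. We write $\BB(v,\eta)$ for the closed ball with centre $v$ and radius $\eta$.

\begin{lemma}\label{basic}
Let $T\in\GS(X)$. Then $T$ has non-zero eigenvalues inside, on and outside $\T$. Moreover:
\begin{enumerate}
\item the vectors $y_0$, where $(y_j)$ is a homoclinic orbit, are dense in $X$;
\item the vectors $y_0$, where $(y_j)$ is a full orbit with $y_{-n}\to0$ exponentially fast, are dense in $X$;
\item there exist $\gamma,C>0$ such that, for every $k\geq1$, some full orbit $(w_j)$ satisfies $\|w_0\|=1$ and $\|w_j\|\leq Ce^{-\gamma k}$ for all $|j|\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because a non-zero field has isolated zeros. If $E:\Omega\to X$ is a field and $g$ is smooth with compact support in $\Omega\cap\T$, then
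\begin{equation}\label{bump}
y_j=\int_0^{2\pi}g(e^{i\theta})e^{ij\theta}E(e^{i\theta})\,d\theta
\end{equation}
is a homoclinic orbit. A functional which annihilates all these $y_0$ vanishes on $E(\Omega\cap\T)$, hence on $E(\Omega)$. This gives (1). In the same way the vectors $E(\lambda)$, $|\lambda|>1$, span a dense subspace, which gives (2).

For (3), take a field with $E(e^{i\theta_0})\neq0$ and set $F(\theta)=E(e^{i(\theta_0+\theta)})$. Choose $0<a\leq1$ and $f\in X^*$ such that $F$ is holomorphic near $[-a,a]+i[-a,a]$ and $\operatorname{Re}f\circ F\geq1$ on $[-a,a]$. The full orbit
\[
w_j=\int_{-a}^ae^{-k\theta^2}e^{ij(\theta_0+\theta)}F(\theta)\,d\theta
\]
satisfies $\|w_0\|\geq ck^{-1/2}$. For $j\geq k$, move the path of integration to the polygonal line through $-a+ia/2$ and $a+ia/2$. Then $|e^{-k\theta^2}e^{ij\theta}|$ is at most $e^{-ka/4}$ on the horizontal side and $e^{-3ka^2/4}$ on the vertical sides. For $j\leq-k$ use the conjugate path. Thus $\|w_j\|\leq Ce^{-ka^2/4}$ for $|j|\geq k$, and it remains to normalize.
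\end{proof}

\section{A necessary condition without commutation}\label{S3}

Theorem A rests on two statements. The first says that one well chosen visit of a $T$-orbit forces a visit of the $S$-orbit.

\begin{proposition}\label{forcing}
Let $T,S\in\GS(X)$ satisfy $HC(T)=HC(S)$. Let $\|v\|=1$ and $0<\eta<1$. There exist a non-empty open set $U$, $\delta_0>0$ and $n_0$ such that
\[
\|z\|<\delta_0,\quad n\geq n_0,\quad T^nz\in U\quad\Longrightarrow\quad\orb(z,S)\cap\BB(v,\eta)\neq\emptyset.
\]
\end{proposition}

The second one draws a quantitative conclusion from such an implication.

\begin{lemma}\label{planks}
Let $S\in\LL(X)$, $\|v\|=1$ and $0<\delta\leq\eta\leq1/4$. Let $N$ be an equivalent norm on $X$, and set $D_m=\max\big(1,\sup_{N(w)\leq1}\|S^mw\|\big)$. Let $z_0\in X$ and $m_0\geq0$ be such that $\|S^mz_0\|\leq1/4$ for $m<m_0$. Assume that $\orb(z,S)$ meets $\BB(v,\eta)$ whenever $N(z-z_0)\leq\delta$. Then, for $0<\tau<\delta$,
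\begin{equation}\label{plankineq}
\sum_{m<m_0}\min\Big(2,\frac1{\tau D_m}\Big)+\sum_{m\geq m_0}\frac1{\tau D_m}\geq\frac1{2\eta}\log\frac\delta\tau.
\end{equation}
\end{lemma}

We first deduce Theorem A. These two statements are proved in Paragraphs \ref{pf-forcing} and \ref{pf-planks}.

\subsection{Proof of Theorem A}

The assumptions are symmetric in $T$ and $S$. Every estimate below is therefore also valid with their roles exchanged, and we choose the constants to fit both cases. The letter $C$ denotes constants which depend only on $T$ and $S$.

If $R,R'$ are powers of $T$ or of $S$, we set
\[
|x|_R=\max(\|x\|,\|Rx\|),\qquad d(R,R')=\log\sup_{x\neq0}\frac{|x|_{R'}}{|x|_R}.
\]
The function $d$ is not symmetric, but it satisfies the triangle inequality. Testing on an eigenvector of $R$ with unimodular eigenvalue, we see that
\[
e^{d(R,R')}=\max\Big(1,\sup_{|x|_R\leq1}\|R'x\|\Big).
\]
There exist $0<\gamma\leq1\leq A$ such that $\|T\|,\|S\|\leq e^A$ and
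\begin{align}
d(T^n,T^{n'})&\leq A(n'-n)\qquad\text{if }n'\geq n,\label{d1}\\
d(T^n,T^{n'})&\geq\gamma\min(n',|n-n'|)-A,\label{d2}\\
d(T^n,S^m)&\geq\gamma m-An.\label{d3}
\end{align}
Indeed, \eqref{d1} is clear. For \eqref{d2}, test on the vector $w_{-n'}$ of Lemma \ref{basic}(3), with $k=\min(n',|n-n'|)$. For \eqref{d3}, test on an eigenvector of $S$ whose eigenvalue has modulus at least $e^\gamma$. We fix an integer $K\geq2A/\gamma$, so that
\begin{equation}\label{d4}
d(T^n,S^m)\geq\gamma m/2\qquad\text{if }m\geq Kn.
\end{equation}

\begin{claim}
For every $\eta\in(0,1/4]$ there exist $\delta\in(0,\eta]$ and $\kappa_0(\eta)>0$ such that, for all large $n$, all $0<\kappa\leq\kappa_0(\eta)$ and all $0<\tau<\delta$,
\begin{equation}\label{cover}
\sum_{m<\kappa n}\min\big(2,\tau^{-1}e^{-d(T^n,S^m)}\big)+\tau^{-1}\sum_{m\geq\kappa n}e^{-d(T^n,S^m)}\geq\frac1{2\eta}\log\frac\delta\tau.
\end{equation}
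\end{claim}

\begin{proof}[Proof of the claim]
Fix a unit vector $v$ and take $U,\delta_0$ from Proposition \ref{forcing}. By Lemma \ref{basic}(2), some full orbit $(y_j)$ of $T$ has $y_0\in U$ and $y_{-n}\to0$ exponentially fast. So, for some $\kappa_0>0$ and all large $n$, we have $\|S^my_{-n}\|\leq e^{Am}\|y_{-n}\|\leq1/4$ for $m<\kappa_0n$. Choose $\delta\leq\min(\eta,\delta_0/2)$ with $\BB(y_0,\delta)\subset U$. For large $n$, Lemma \ref{planks} applies with $N=|\cdot|_{T^n}$, $z_0=y_{-n}$ and $m_0=\lceil\kappa n\rceil$.
\end{proof}

We now fix $\eta=\gamma/24$, a number $0<\kappa\leq\min(\kappa_0(\eta),1/(2K))$, and $\beta=\gamma\kappa/2$. Let $W_n$ be the set of integers in $[\kappa n,Kn]$. Choose $p(n)\in W_n$ and $q(m)\in W_m$ such that
\[
a(n):=d(T^n,S^{p(n)})=\min_{m\in W_n}d(T^n,S^m),\qquad b(m):=d(S^m,T^{q(m)})=\min_{n\in W_m}d(S^m,T^n).
\]
The main point is to show that $a$ and $b$ are bounded.

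\medskip
\noindent\emph{Step 1: a linear bound.} Apply \eqref{cover} with $\tau=\delta e^{-\beta n/2}$. The right-hand side equals $3\kappa n$, and the first sum is at most $2\kappa n+2$. By \eqref{d4}, the total contribution of the terms $m>Kn$ tends to $0$. Hence $\tau^{-1}(Kn+1)e^{-a(n)}\geq1$ for large $n$. It follows that, for all $n$,
\begin{equation}\label{linear}
a(n)\leq\beta n+C\quad\text{and}\quad b(n)\leq\beta n+C.
\end{equation}

\medskip
\noindent\emph{Step 2: removing the early times.} Let $n,m\geq0$. By \eqref{d2} and the triangle inequality,
\begin{equation}\label{back}
\gamma\min\big(q(m),|n-q(m)|\big)\leq d(T^n,S^m)+b(m)+A.
\end{equation}
We have $\gamma q(m)\geq2\beta m$. So, by \eqref{linear} and \eqref{d4}, there is $C_0\geq0$ such that $d(T^n,S^m)\geq\beta m-C_0$ whenever $q(m)\leq|n-q(m)|$ or $m>Kn$. Set
\[
I_n=\{m\geq0:\ d(T^n,S^m)<\beta m-C_0\}.
\]
If $m\in I_n$, then $m\leq Kn$ and $|n-q(m)|<q(m)$. Thus $m\geq q(m)/K\geq n/(2K)\geq\kappa n$. Therefore $I_n\subset W_n$ and, by \eqref{back},
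\begin{equation}\label{near}
\gamma|n-q(m)|\leq d(T^n,S^m)+b(m)+A\qquad(m\in I_n).
\end{equation}

There is $C_1\geq1$ such that $\sum_{m\geq0}\min(2,\tau^{-1}e^{C_0-\beta m})\leq C_1(1+\log(1/\tau))$ for $0<\tau\leq1$. We use the claim again, now with $\eta'=1/(4C_1)$, the corresponding $\delta'$, and $\kappa'=\min(\kappa,\kappa_0(\eta'))$. Fix $\tau<\delta'$ so small that
\[
2C_1\log(\delta'/\tau)\geq C_1(1+\log(1/\tau))+2.
\]
No integer $m<\kappa'n$ belongs to $I_n$, so the first sum in \eqref{cover} is at most $C_1(1+\log(1/\tau))$. The total contribution of the terms $m\geq\kappa'n$, $m\notin I_n$, tends to $0$. Hence, for all large $n$,
\begin{equation}\label{mass}
\sum_{m\in I_n}e^{-d(T^n,S^m)}\geq\tau.
\end{equation}

\medskip
\noindent\emph{Step 3: counting.} Let $P(n)=\max_{j\leq n}\max(a(j),b(j))$. By \eqref{linear}, $P(n)=O(n)$. For integers $n\geq1$ and $0\leq r\leq Kn$, set
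\[
h=\lceil(r+P(Kn)+A)/\gamma\rceil,\qquad m^*=p(n+h).
\]
There is an integer $K'\geq K$, independent of $n$ and $r$, such that $n+h\leq K'n$.

Let $m\in I_n$ satisfy $d(T^n,S^m)\leq r$. By \eqref{near}, $0\leq n+h-q(m)\leq2h$. Passing from $S^m$ to $T^{q(m)}$, then to $T^{n+h}$ and to $S^{m^*}$, we get from \eqref{d1}
\[
d(S^m,S^{m^*})\leq b(m)+2Ah+a(n+h)\leq C(1+r+P(K'n)).
\]
Since $m\leq Kn$ and $m^*\geq\kappa n$, we have $|m-m^*|\leq(K/\kappa)\min(m^*,|m-m^*|)$. So \eqref{d2} gives $|m-m^*|\leq C(1+r+P(K'n))$. As $m^*$ does not depend on $m$,
\[
\operatorname{card}\{m\in I_n:\ d(T^n,S^m)\leq r\}\leq C(1+r+P(K'n)).
\]
For $m\in I_n$ we have $a(n)\leq d(T^n,S^m)\leq Kn$. Grouping the terms of \eqref{mass} according to $r=\lceil d(T^n,S^m)\rceil$, and using $a(n)\leq P(K'n)$, we obtain for large $n$
\[
\tau\leq C\sum_{r\geq a(n)}(1+r+P(K'n))e^{-r}\leq C(1+P(K'n))e^{-a(n)}.
\]
The same holds for $b(n)$. Consequently there are constants $C,C_2$ such that, for all $n$,
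\[
P(n)\leq C+\log(1+P(K'n))\leq C_2+\frac{P(K'n)}{2K'}.
\]
By iteration, $P(n)\leq2C_2+(2K')^{-j}P(K'^jn)$ for every $j$. The last term tends to $0$ as $j\to\infty$. Hence $a$ and $b$ are bounded.

\medskip
\noindent\emph{Step 4: the change of time.} We now know that $d(T^n,T^{q(p(n))})$ is bounded, while $q(p(n))\to\infty$. By \eqref{d2}, there is an integer $h$ such that $|q(p(n))-n|\leq h$ for all $n$. For $i\in\{0,1\}$, passing through $T^{q(p(n+i))}$ and $T^{n+h+1}$ gives
\[
d(S^{p(n+i)},S^{p(n+h+1)})\leq C.
\]
By \eqref{d2} again, $|p(n+i)-p(n+h+1)|$ is bounded. So $p$ has bounded increments, and so does $q$.

Define $k_m=\max\{n:\ p(n)\leq m\}$. This sequence is non-decreasing and $m-C\leq p(k_m)\leq m$. Therefore $|q(m)-k_m|\leq\ell$ for some integer $\ell$, and $(k_m)$ has bounded gaps. Moreover
\[
\|S^mx\|\leq C\|S^{p(k_m)}x\|\leq C|x|_{T^{k_m}},\qquad\|T^{k_m+\ell}x\|\leq C\|T^{q(m)}x\|\leq C|x|_{S^m},
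\]
which is \eqref{main}. In particular $\|S^m\|\leq C\|T^{k_m}\|$ and $\|T^{k_m+\ell}\|\leq C\|S^m\|$. The spectral radius formula gives $k_m/m\to\alpha$. \qed

\subsection{Proof of Proposition \ref{forcing}}\label{pf-forcing}

We begin with a weaker statement, in which $T$ is arbitrary.

\begin{lemma}\label{basepoint}
Let $S\in\GS(X)$ and $T\in\LL(X)$ satisfy $HC(T)\subset HC(S)$. Let $\|v\|=1$ and $0<\eta<1$. There exist an $S$-stable vector $x_*$, a non-empty open set $U_0$ and $\delta_0>0$ such that
\[
\|z\|<\delta_0,\quad\orb(x_*+z,T)\cap U_0\neq\emptyset\quad\Longrightarrow\quad\orb(z,S)\cap\BB(v,\eta)\neq\emptyset.
\]
\end{lemma}

\begin{proof}
Take a homoclinic orbit of $S$ with a unit vector at time $0$, and keep only the times divisible by a large integer $p$. We get a homoclinic orbit $(u_j)$ of $R=S^p$ with $\|u_0\|=1$ and $\sum_{j\neq0}\|u_j\|\leq1/8$. By Ansari's theorem, $HC(R)=HC(S)$.

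We first show that, if $\orb(z,R)$ misses $\BB(v,\eta)$, then $z$ is a limit of $S$-stable vectors $z'$ with $\dist(v,\orb(z',R))\geq3\eta/4$. Let $x$ be an $S$-stable vector close to $z$. The set $M=\{m:\ R^mx\in\BB(v,\eta)\}$ is finite, and it avoids any given finite set if $x$ is close enough to $z$. So
\[
z'=x+2\eta\sum_{m\in M}u_{-m}
\]
is $S$-stable and as close to $z$ as we wish. For every $m\geq0$, the vector $R^mz'$ is within $\eta/4$ of $R^mx+2\eta\mathbf 1_M(m)u_0$. The latter is at distance at least $\eta$ from $v$, whether or not $m\in M$. This proves our assertion.

Suppose now that the lemma is false, and let $(U_k)_{k\geq1}$ be a base of non-empty open sets. Starting from $x_0=0$, we construct $S$-stable vectors $x_k$ such that
\[
\dist(v,\orb(x_k,R))>\eta/2\quad\text{and}\quad\orb(x_k,T)\cap U_k\neq\emptyset.
\]
Given $x_{k-1}$, there are arbitrarily small $z$ such that $\orb(x_{k-1}+z,T)$ meets $U_k$ and $\orb(z,S)$ misses $\BB(v,\eta)$. Meeting $U_k$ is an open condition, so we may replace $z$ by a vector $z'$ as above. Set $x_k=x_{k-1}+z'$, and choose $m_1$ such that $\|R^mx_{k-1}\|\leq\eta/8$ for $m\geq m_1$. Then $\|R^mx_k-v\|\geq5\eta/8$ for $m\geq m_1$. For $m<m_1$, we have $\|R^mx_k-v\|>\eta/2$ if $z'$ is small enough.

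If the increments are chosen small enough, $(x_k)$ converges to a vector $x$ whose $T$-orbit meets every $U_k$. But $\dist(v,\orb(x,R))\geq\eta/2$. Thus $x\in HC(T)\setminus HC(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forcing}]
Take $x_*,U_0,\delta_0$ from Lemma \ref{basepoint}. If $\orb(x_*,T)$ meets $U_0$, so does $\orb(x_*+z,T)$ for all small $z$, and we are done. Otherwise choose $\BB(u,4\varepsilon)\subset U_0$, so that $\dist(u,\orb(x_*,T))\geq4\varepsilon$.

We assert that some homoclinic orbit $(y_j)$ of $T$ satisfies
\begin{equation}\label{hit}
\dist(u,\orb(x_*+y_{-n},T))<3\varepsilon\quad\text{for all large }n.
\end{equation}
Assume not, and take homoclinic orbits $(y^k_j)_j$, $k\geq1$, such that $(y_0^k)_k$ is dense. Starting from $s_0=0$, we define $T$-stable vectors $s_k=s_{k-1}+y^k_{-n_k}$ such that
\[
\dist(u,\orb(x_*+s_k,T))>2\varepsilon.
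\]
For this, choose $j_1$ with $\|T^js_{k-1}\|\leq\varepsilon/2$ for $j\geq j_1$, and then a large $n_k$ for which the inequality in \eqref{hit} fails for $y^k$. The times $j\geq j_1$ are handled by this failure, and the times $j<j_1$ by the smallness of $y^k_{-n_k}$. If $(n_k)$ grows fast enough, $(s_k)$ converges to a vector $s$ with $T^{n_k}s-y_0^k\to0$. Then $s\in HC(T)$ and $x_*+s\notin HC(T)$. This is impossible, because $x_*$ is $S$-stable and $HC(T)=HC(S)$.

So \eqref{hit} holds for some $(y_j)$. Choose $L$ such that $\|y_j\|<\varepsilon$ for $|j|>L$, and set
\[
U=\{w\in X:\ \|T^iw-y_{i-L}\|<\varepsilon\text{ for }0\leq i\leq2L\}.
\]
This open set contains $y_{-L}$. Let $n$ be large and $T^nz\in U$. By \eqref{hit} applied to $n+L$, there is $j\geq0$ with $\|T^jx_*+y_{j-n-L}-u\|<3\varepsilon$. This forces $\|y_{j-n-L}\|>\varepsilon$, so $j=n+i$ with $0\leq i\leq2L$. Hence $T^j(x_*+z)\in\BB(u,4\varepsilon)\subset U_0$, and Lemma \ref{basepoint} concludes the proof.
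\end{proof}

\subsection{Proof of Lemma \ref{planks}}\label{pf-planks}

A \emph{plank of half-width $w$} in a real Banach space is a set $\{x:\ |\phi(x)-c|\leq w\}$, where $\phi$ is a functional of norm $1$ and $c\in\R$.

\begin{theorem}[Theorem 1 of \cite{Ba}]
If countably many planks cover the closed unit ball of a Banach space, then the sum of their half-widths is at least $1$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{planks}]
For $0<t\leq\delta$, let $J_t$ be the set of those $m$ for which $m\geq m_0$ or $tD_m\geq1/2$. We first show that
\begin{equation}\label{onescale}
\sum_{m\in J_t}\frac1{D_m}\geq\frac t{2\eta}.
\end{equation}
This is clear if $D_m=1$ for some $m\in J_t$, so we exclude that case. If $m\notin J_t$ and $N(w)\leq1$, then $\|S^m(z_0+tw)\|<3/4\leq1-\eta$. Hence the unit ball of $N$ is covered by the sets
\[
\{w:\ \|S^m(z_0+tw)-v\|\leq\eta\},\qquad m\in J_t.
\]
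Choose a real functional $f_m$ of norm $1$ such that $f_m\circ S^m$ has norm at least $D_m/2$ on $(X,N)$. Applying $f_m$, we see that the $m$-th set lies in a plank of $(X,N)$ of half-width at most $2\eta/(tD_m)$. Ball's theorem gives \eqref{onescale}.

Divide \eqref{onescale} by $t^2$ and integrate over $[\tau,\delta]$. Each $m$ contributes at most $1/(\tau D_m)$. An index $m<m_0$ only occurs for $t\geq1/(2D_m)$, so it also contributes at most $2$. This is \eqref{plankineq}.
\end{proof}

\section{Applications: characterizations and similarity}\label{S4}

\subsection{Commuting operators}

\begin{proof}[Proof of Theorem B]
(1) The ``if'' part is Proposition \ref{suff}. Assume that $HC(T)=HC(S)$. We first use commutation to remove the term $\|x\|$ from \eqref{main}. Fix $m$, and choose $j_m\geq0$ such that $k_{i+m}-k_i=j_m$ for infinitely many $i$. Let $(y_j)$ be a homoclinic orbit of $S$. As $i\to\infty$ along these values, \eqref{main} gives
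\begin{align*}
\|T^{j_m+\ell}y_0\|&=\|S^iT^{j_m+\ell}y_{-i}\|\leq C\|T^{k_{i+m}+\ell}y_{-i}\|+o(1)\leq C^2\|S^my_0\|+o(1),\\
\|T^\ell S^my_0\|&=\|S^{i+m}T^\ell y_{-i}\|\leq C\|T^{k_i+\ell}T^{j_m}y_{-i}\|+o(1)\leq C^2\|T^{j_m}y_0\|+o(1).
\end{align*}
The vectors $y_0$ are dense, and $T$ and $S$ have dense range. So there are unique operators $K_m,L_m$, of norm at most $C^2$, such that
\[
K_mS^m=T^{j_m+\ell},\qquad L_mT^{j_m}=T^\ell S^m.
\]
They commute with every operator which commutes with $T$ and $S$, and
\begin{equation}\label{KL}
K_mL_m=L_mK_m=T^{2\ell}.
\end{equation}
Also $j_m\to\infty$. Indeed $\|T^\ell S^m\|\to\infty$, because $T^\ell$ does not vanish on all the eigenvectors of $S$ with eigenvalues outside $\overline\D$.

We next prove that $\{K_m\}$ and $\{L_m\}$ are relatively compact. It suffices to show that $\{K_mv\}$ and $\{L_mv\}$ are totally bounded for every unit vector $v$. Let $0<\eta\leq1/2$ and take $U$ from Proposition \ref{forcing}. Choose a homoclinic orbit $(y_j)$ of $S$ with $T^\ell y_0\in U$. The vectors $z_m=L_my_{-m}$ tend to $0$ and satisfy $T^{j_m}z_m=T^\ell y_0\in U$. So, for each large $m$, the $S$-orbit of $z_m$ meets $\BB(v,\eta)$. That is, $\|L_my_i-v\|\leq\eta$ for some $i\in\Z$. Then $\|y_i\|\geq1/(2C^2)$, so $i$ lies in a finite set which does not depend on $m$. By \eqref{KL},
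\[
\|T^{2\ell}y_i-K_mv\|\leq C^2\eta.
\]
Since $\eta$ is arbitrary, $\{K_mv\}$ is totally bounded.

For $L_m$, take $U$ from Proposition \ref{forcing} with $T$ and $S$ exchanged, and a homoclinic orbit $(y_j)$ of $T$ with $y_0\in U$. The vectors $z_m=K_my_{-j_m-\ell}$ tend to $0$ and satisfy $S^mz_m=y_0$. As before, for large $m$ we get $\|K_my_i-v\|\leq\eta$ with $i$ in a fixed finite set, and $\|T^{2\ell}y_i-L_mv\|\leq C^2\eta$.

By \eqref{KL} and compactness, every $K$ in the closure of $\{K_m\}$ satisfies $KL=T^{2\ell}$ for some operator $L$, hence has dense range. Let $\KK$ be the union of this closure and of the one obtained by exchanging $T$ and $S$. It witnesses that $T$ and $S$ are commensurable.

\smallskip
(2) If $T\in\mathcal UR_s$ and $S\in\mathcal UR_t$, then $T$ and $S$ are commensurable, with
\[
\KK=\{VR_u:\ V\in\mathcal U,\ u\in G,\ 0\leq u\leq s+t\}.
\]
Conversely, assume that $HC(T)=HC(S)$. By \eqref{KL} each $K_m$ is invertible, hence so is $S$. The closure $\mathcal C$ of $\{K_m,K_m^{-1}:\ m\geq0\}$ is compact, bounded by some $M$, and stable under inversion. Set $\Gamma=\bigcup_{n\in\Z}T^n\mathcal C$. It contains the group generated by $T$ and $S$, and this group contains every $K_m$.

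A product of two operators $K_m^{\pm1}$ can therefore be written $T^nK$ with $K\in\mathcal C$. Then $\|T^n\|\leq M^3$, which bounds $|n|$, since $T$ has eigenvalues inside and outside $\T$. Passing to limits, we see that $\mathcal C\mathcal C\subset\Gamma$. So $\Gamma$ is an abelian group.

Fix a unit vector $e$ with $Te=\lambda e$ and $|\lambda|>1$. For $K\in\mathcal C$ and $n\in\Z$,
\[
M^{-1}|\lambda|^n\leq\|T^nKe\|\leq M|\lambda|^n.
\]
Thus each open set $\{R\in\Gamma:\ 1/c<\|Re\|<c\}$ lies in finitely many sets $T^n\mathcal C$. Multiplication is strongly continuous on bounded sets, and so is inversion where the inverses are bounded. Hence $\Gamma$ is a locally compact group, in which $\{T^n,\,n\in\Z\}$ is an infinite discrete cocompact subgroup.

Every compactly generated locally compact abelian group is the product of $\R^a\times\Z^b$ by a compact group \cite[Theorem 9.8]{HR}. Here we must have $a+b=1$. So $\Gamma$ is the direct product of a one-parameter group $(R_u)_{u\in G}$ and a compact group $\mathcal U$. Write $T\in\mathcal UR_s$ and $S\in\mathcal UR_t$. Then $s\neq0$, and we may assume that $s>0$. Finally $\|S^me\|$ is comparable to $|\lambda|^{mt/s}$, and it tends to infinity by \eqref{main}. Hence $t>0$.
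\end{proof}

\subsection{Operators without a hypercyclic subspace}

Recall that, if $T$ is hypercyclic, then $T-\mu$ has dense range for every $\mu\in\C$. The first lemma below uses standard Fredholm theory, and we include its proof for completeness. The second one is what allows $S$ to be arbitrary.

\begin{lemma}\label{fredholm}
If $T$ is hypercyclic and $\sigma_e(T)\cap\overline\D=\emptyset$, then $T\in\GS(X)$, and $T-\mu$ is surjective for $|\mu|\leq1$.
\end{lemma}

\begin{proof}
Let $\Omega\supset\overline\D$ be an open disc which misses $\sigma_e(T)$. For $\mu\in\Omega$, the operator $T-\mu$ is Fredholm with dense range. So it is surjective, and its kernel has constant dimension. Let $Q$ be a right inverse of $T-\mu$. For $\lambda$ near $\mu$,
\[
\ker(T-\lambda)=(I-(\lambda-\mu)Q)^{-1}\ker(T-\mu).
\]
For $\mu=1$ this provides eigenvector fields. Let $Y$ be the closed span of their values. By the same formula and the connectedness of $\Omega$, a functional which vanishes on $Y$ vanishes on all the kernels $\ker(T-\lambda)$, $\lambda\in\Omega$. So $Y$ is their closed span.

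For $\mu\in\Omega$, the subspace $(T-\mu)Y$ is dense in $Y$, and it is closed because $T-\mu$ is Fredholm. As $\ker(T-\mu)\subset Y$, the operator induced by $T-\mu$ on $X/Y$ is bijective. Hence every non-zero orbit of the operator induced by $T$ tends to infinity. Since $T$ is hypercyclic, $X/Y=\{0\}$.
\end{proof}

\begin{lemma}\label{transfer}
Let $T$ be as in Lemma \ref{fredholm}. If $S\in\LL(X)$ and $\emptyset\neq HC(S)\subset HC(T)$, then $\sigma_e(S)\cap\overline\D=\emptyset$.
\end{lemma}

\begin{proof}
In the Calkin algebra, $T$ has an inverse of spectral radius less than $1$. So there are $\rho>1$, $C>0$ and operators $Q_n$ such that $\|Q_n\|\leq C\rho^{-n}$ and $Q_nT^n-I$ is compact. Therefore $\|T^nw\|\geq\rho^n\|w\|/(2C)$ on a closed subspace $X_n$ of finite codimension.

Suppose that $\mu\in\sigma_e(S)$ and $|\mu|\leq1$. As $S-\mu$ has dense range, it is not upper semi-Fredholm. So it is not bounded below on any $X_n$. For all $m,n$, we can thus find a unit vector $w\in X_n$ with $\|S^mw\|\leq2$. With $c=1/(4C)$, this gives
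\begin{equation}\label{expand}
\sup_{|w|_{S^m}\leq1}\|T^nw\|\geq c\rho^n\qquad(m,n\geq0).
\end{equation}

Let $\|v\|=1$ and $0<\eta\leq1/4$. Apply Lemma \ref{basepoint} with $T$ and $S$ exchanged, to get $x_*,U_0,\delta_0$. Choose $u$ and $\delta\leq\min(\eta,\delta_0/2)$ with $\BB(u,2\delta)\subset U_0$, and fix $n_0$. Since $HC(S)$ is dense, there exist $z_0$ and $m$ such that $\|z_0\|<\delta$, $\|T^nz_0\|\leq1/4$ for $n<n_0$, and $S^m(x_*+z_0)\in\BB(u,\delta)$. Then Lemma \ref{planks} applies to $T$, with $N=|\cdot|_{S^m}$. Using \eqref{expand} and letting $n_0\to\infty$, we obtain
\[
\sum_{n\geq0}\min\Big(2,\frac1{c\tau\rho^n}\Big)\geq\frac1{2\eta}\log\frac\delta\tau\qquad(0<\tau<\delta).
\]
Letting $\tau\to0$ gives $2/\log\rho\geq1/(2\eta)$, which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) By the two lemmas, $T$ and $S$ are surjective Fredholm operators in $\GS(X)$, so Theorem A applies. Let $\nu_T,\nu_S$ be the dimensions of their kernels. They are positive, since the index is constant on $\overline\D$ and there are eigenvalues in $\D$. By surjectivity, $\dim\ker T^n=n\nu_T$ and $\dim\ker S^m=m\nu_S$.

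We use two known facts. First, if $R-\mu$ is surjective for all $|\mu|\leq1$, then $\|R^nx\|\geq\theta_n\dist(x,\ker R^n)$ for all $x$, with $\theta_n\to\infty$. This follows from the formula of Makai and Zem\'anek \cite{MZ}: the $n$-th root of the surjectivity modulus of $R^n$ tends to $\min\{|\mu|:\ R-\mu\text{ is not onto}\}$. Second, if $F,G$ are finite dimensional subspaces with $\dim F>\dim G$, then some unit vector of $F$ is at distance $1$ from $G$ \cite[Lemma IV.2.3]{Ka}.

By \eqref{main}, $T^{k_m+\ell}$ has norm at most $C$ on $\ker S^m$, and $S^m$ has norm at most $C$ on $\ker T^{k_m}$. For large $m$, the two facts give
\begin{equation}\label{dim}
k_m\nu_T\leq m\nu_S\leq(k_m+\ell)\nu_T,
\end{equation}
which proves (1).

\smallskip
(2) Here $\nu_T=1$ and $\nu_S=\nu$. Set $a=|\lambda|^\nu$ and $V=S^*/a$, with the Hilbert space adjoint. By \eqref{main} and \eqref{dim}, $M:=\sup_m\|V^m\|$ is finite.

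Let $Z_m$ be the space of vectors whose first $k_m+\ell$ coordinates vanish. On $Z_m$ we have $\|T^{k_m+\ell}x\|=|\lambda|^{k_m+\ell}\|x\|$. So there is $c>0$ such that $\|S^mx\|\geq ca^m\|x\|$ on $Z_m$, for large $m$. In particular $Z_m\cap\ker S^m=\{0\}$, and $S^mZ_m$ has codimension $k_m+\ell-\nu m\leq\ell$. If $f=S^mx$ with $x\in Z_m$, then
\[
\|f\|^2=\langle x,S^{*m}f\rangle\leq c^{-1}\|f\|\,\|V^mf\|.
\]
Hence every subspace of dimension $\ell+1$ contains a unit vector $f_m$ with $\|V^mf_m\|\geq c$, and so $\|V^jf_m\|\geq c/M$ for $j\leq m$. By compactness it contains a unit vector $f$ with $\inf_j\|V^jf\|\geq c/M$.

Following Sz.-Nagy's classical argument, we define a positive operator $Q$ by $\langle Qf,g\rangle=\operatorname{LIM}_m\langle V^mf,V^mg\rangle$, where $\operatorname{LIM}$ is a Banach limit. Then $V^*QV=Q$. By the above, the spectral subspace of $Q$ associated with $[0,c^2/(2M^2)]$ has dimension at most $\ell$. The kernel of $Q$ is finite dimensional and $V$-invariant, hence trivial, because $S^*$ has no eigenvalue. Thus $Q$ is invertible, and $W=Q^{1/2}VQ^{-1/2}$ is an isometry.

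Now $S$ is similar to $aW^*$, which is therefore hypercyclic. So the Wold decomposition of $W$ has no unitary part, and $W$ is a unilateral shift of multiplicity $\dim\ker S=\nu$. Then $aW^*$ is unitarily equivalent to $(\lambda B)^\nu$.
\end{proof}

The sets $HC(\lambda B)$ are all homeomorphic to each other. Their linear classification is very different.

\begin{corollary}
Let $|\lambda|,|\mu|>1$. Some isomorphism of $\ell^2$ maps $HC(\lambda B)$ onto $HC(\mu B)$ if and only if $|\lambda|=|\mu|$.
\end{corollary}

\begin{proof}
If $J$ is such an isomorphism, then $J^{-1}(\mu B)J$ is similar to $\lambda B$ by Theorem C, and we compare spectral radii. The converse follows from the Le\'on--M\"uller Theorem.
\end{proof}

\subsection{Convolution operators and adjoint multipliers}

When the two operators are diagonalized by the same eigenvectors, a direct argument is available, and it works in Fr\'echet spaces.

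\begin{proposition}\label{joint}
Let $T,S$ be operators on a separable complex Fr\'echet space $X$, and let $\Omega\subset\C$ be a connected open set. Let $E:\Omega\to X\setminus\{0\}$ be holomorphic, with values spanning a dense subspace. Assume that $TE=\varphi E$ and $SE=\psi E$, where $\varphi,\psi$ are holomorphic, $\varphi$ is not constant and $\varphi(\Omega)$ meets $\T$. If $HC(T)\subset HC(S)$, then $|\psi|=|\varphi|^\alpha$ for some $\alpha>0$.
\end{proposition}

\begin{proof}
By the Godefroy--Shapiro Criterion, there exists $x\in HC(T)$. Suppose that $|\varphi(z)|<1<|\psi(z)|$ for some $z$, and choose a continuous functional $f$ with $f(E(z))=1$. The sets
\[
\{t\in\C:\ |f(S^m(x+tE(z)))|\leq m\}
\]
have summable areas $\pi m^2|\psi(z)|^{-2m}$. So, for almost every $t$, we have $|f(S^m(x+tE(z)))|\to\infty$, although $x+tE(z)\in HC(T)$. This is impossible. Hence $|\psi|\leq1$ on $\{|\varphi|<1\}$.

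Let $\chi$ be a local inverse of $\varphi$ near an open arc $I\subset\T$, and let $h=\psi\circ\chi$. Then $|h|\leq1$ on $I$. Suppose that $h(e^{i\theta})$ is not of the form $e^{i(\alpha\theta+\beta)}$ on $I$, with $\alpha,\beta$ real. Then there is a closed subarc $J$ on which either $|h|<1$, or $h(e^{i\theta})=e^{i\omega(\theta)}$ with $\omega$ real and $\omega''\neq0$.

Define $(y_j)$ by \eqref{bump}, with $E\circ\chi$ in place of $E$ and $g$ supported in $J$. These are full orbits of $T$ which tend to $0$ in both directions, and the vectors $y_0$ are dense. Moreover
\[
S^my_{-n}=\int g(e^{i\theta})\,h(e^{i\theta})^me^{-in\theta}\,E(\chi(e^{i\theta}))\,d\theta.
\]
This tends to $0$ as $m\to\infty$, uniformly in $n$. That is obvious in the first case. In the second case it follows from van der Corput's lemma \cite[Chapter VIII]{St}, which gives the bound $O(m^{-1/2})$ for each continuous seminorm, since the phase $m\omega(\theta)-n\theta$ has second derivative $m\omega''$. For fixed $m$, $S^my_{-n}\to0$ as $n\to\infty$. Hence $S^my_{-n}\to0$ as $n\to\infty$, uniformly in $m\geq0$.

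Choose such orbits $(y^k_j)_j$ with $(y^k_0)_k$ dense. If $(n_k)$ grows fast enough, then $\sum_ky^k_{-n_k}$ is hypercyclic for $T$ and has a bounded $S$-orbit. This is a contradiction.

So $h(e^{i\theta})=e^{i(\alpha\theta+\beta)}$, and $|\psi|=|\varphi|^\alpha$ on a non-empty open set. The first paragraph gives $\alpha\geq0$. If $\alpha=0$, then $\psi$ is constant and $S$ is scalar, which is excluded. Finally, $\log|\psi|-\alpha\log|\varphi|$ is harmonic off a discrete set, so the identity holds throughout $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Apply Proposition \ref{joint} to the exponential functions in $H(\C)$, or to the reproducing kernels $k_{\bar z}$ in $H^2$. Its assumptions hold because $T$ is hypercyclic \cite{GS}. Thus $HC(T)\subset HC(S)$ implies $|\psi|=|\varphi|^\alpha$ with $\alpha>0$.

Conversely, assume this identity. If $\varphi$ has a zero, comparing multiplicities shows that $\alpha=p/q$ is rational. Then $S^q=cT^p$ with $|c|=1$, and the theorems of Ansari and Le\'on--M\"uller give $HC(S)=HC(T)$. Otherwise $\varphi=e^g$ and $\psi=ce^{\alpha g}$ with $|c|=1$. Here $g$ is affine in the case of $H(\C)$, and $\operatorname{Re}g$ is bounded above in the case of $H^2$. So the symbols $e^{tg}$, $t\geq0$, define a $C_0$-semigroup, and we conclude by the theorems of Conejero--M\"uller--Peris and Le\'on--M\"uller.
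\end{proof}

\begin{remark}
So the classical theorems account for all the coincidences in these two families. For instance, $HC(D)$ is contained in $HC(\psi(D))$ only when $\psi(z)=cz^p$ with $|c|=1$ and $p\geq1$.
\end{remark}

\section{Open questions}\label{S5}

Theorem A requires both operators to lie in $\GS(X)$. We could remove the assumption on $S$ only in the situations of Theorems C and D.

\begin{question}
Let $T\in\GS(X)$, and let $S$ be any operator with $HC(S)=HC(T)$. Do the estimates \eqref{main} hold?
\end{question}

In Theorem C the change of time is linear up to a bounded error. In general we only obtain an error $o(m)$.

\begin{question}
Can $(k_m)$ always be chosen in Theorem A so that $k_m-\alpha m$ is bounded?
\end{question}

The counting argument of Section \ref{S3} uses the exponential estimate of Lemma \ref{basic}(3), as well as the presence of a norm.

\begin{question}
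Do Theorems A and B hold for operators satisfying the Frequent Hypercyclicity Criterion? Is every operator on $H(\C)$ with the same hypercyclic vectors as $D$ similar to a power of $D$?
\end{question}

\end{document}
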